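# Sun's conjecture on disjoint residue classes holds asymptotically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z.-W. Sun conjectured that among any $k$ pairwise disjoint residue classes, two have moduli with greatest common divisor at least $k$. The best previous lower bound was $k^{1-o(1)}$, and no linear bound was known. We prove the asymptotically sharp bound $(1-o(1))k$. The proof is loosely analogous to Rosenfeld's work on the lonely runner conjecture: we force prime divisors one at a time, and compare their product with an a priori size bound.

## 1. Introduction

Let $a_1 \bmod m_1,\dots,a_k \bmod m_k$ be pairwise disjoint residue classes, with $k\ge2$. Z.-W. Sun [8] conjectured that
$$\max_{i<j}\gcd(m_i,m_j)\ge k .$$
The $k$ classes modulo $k$ show that this would be best possible. O'Bryant [6] proved the conjecture for $k\le 20$. The best general bound we know of is due to Fornal and Y.-C. Sun [4]:
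$$\max_{i<j}\gcd(m_i,m_j)\gg k\exp\Big(-(2+o(1))\sqrt{\log k/\log\log k}\Big).$$

We remove the unbounded loss and obtain the optimal leading constant. Write $L(x)=\exp\sqrt{\log x\log\log x}$.

**Theorem.** *Let $c=1/2500$. For all sufficiently large $k$, any $k$ pairwise disjoint residue classes $a_i \bmod m_i$ satisfy*
$$\max_{i<j}\gcd(m_i,m_j)\ \ge\ k\,\big(1-L(k)^{-c}\big).$$

Let $K(d)$ be the largest size of a family of pairwise disjoint classes with $\gcd(m_i,m_j)\le d$ for all $i\ne j$. Sun's conjecture says that $K(d)=d$. We prove that, for large $d$,
$$d\le K(d)\le d+d\,L(d)^{-c}.\tag{1}$$

This settles the asymptotic form of the conjecture. We do not prove the exact form. Removing the error term for all large $d$ would also settle every small case. Indeed, suppose that $d_0+1$ classes $a_i\bmod m_i$ witness $K(d_0)>d_0$. For any $g\ge1$, take the classes $ga_i \bmod gm_i$ together with the $gd_0-d_0$ classes modulo $gd_0$ that lie outside $g\mathbb Z$. They witness $K(gd_0)>gd_0$.

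### Method and credit

Rosenfeld [7] treats a minimal counterexample to the lonely runner conjecture in three steps. Minimality limits how many speeds can share a divisor. A modular covering argument forces prime powers to divide the product of the speeds. Finally, the product of these prime powers exceeds a known upper bound.

These steps have loose analogues in facts (A), (B) and (C) of Section 3. One difference is that our forced primes depend on the class, so we choose them adaptively. For each $i$ we multiply them together to obtain a divisor $r_i$ of $m_i$, called its *core*. An integer larger than $d$ divides at most one modulus, and we use this to show that only $o(d)$ cores exceed $d$. After a few more indices are discarded, the classes $a_i\bmod r_i$ overlap so little that there can be at most $(1+o(1))d$ of them.

The gcd-weighted second moment in Section 5 is the one used by Fornal and Sun [4], who apply it to maximal divisors of the moduli. Repeatedly selecting a popular prime, and setting aside integers that are smooth or have many divisors, are ideas from work on the Erdős–Stein problem [2, 3].

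## 2. Preliminaries

Implied constants are absolute. The letters $p,p'$ denote primes, and $\tau$ is the divisor function. We use Mertens' estimate for $\sum_{p\le x}1/p$, the bound $\tau(r)=r^{o(1)}$, and the elementary inequality
$$\sum_{r\le x}\tau(r)^j\le x(1+\log x)^{2^j}\qquad(j\in\mathbb N).\tag{2}$$
We also use the theorem of Canfield, Erdős and Pomerance [1]. If $y\ge(\log x)^2$ and $u=\log x/\log y\to\infty$, then the number of positive integers up to $x$ with no prime factor above $y$ is
$$\Psi(x,y)=x\,u^{-(1+o(1))u}.\tag{3}$$

The first lemma is the Kővári–Sós–Turán argument [5].

**Lemma 1.** *Let $t\ge2$. Consider a finite indexed family of subsets of an $N$-element set, any $t$ of which have at most one common element. The members of size greater than $2N^{1-1/t}$ have total size at most $2tN$.*

*Proof.* Keep only these members, and let $s$ be their number. Let $R_x$ be the number containing $x$, and let $R$ be the mean of $R_x$. Suppose that $R>2t$. Counting ordered $t$-tuples of members and using convexity gives
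$$s^t\ge\sum_x R_x(R_x-1)\cdots(R_x-t+1)\ge\sum_x\max(R_x-t,0)^t\ge N(R/2)^t .$$
So the total size $NR$ is at most $2sN^{1-1/t}$, a contradiction. ∎

**Lemma 2.** *Let $n,\kappa\ge1$ and $Z\ge2$ be real, and let $J$ be a set of size $N\le\kappa n$. For each prime $p\le n$ let $U_p\subseteq J$. Assume that:*

1. *$|U_p|\le\kappa n/Z^4$ for every $p$;*
2. *for distinct $i,j\in J$, the product of the primes $p$ with $i,j\in U_p$ is at most $n$;*
3. *if $n>Z^3$, each $j\in J$ lies in $U_p$ for at most $\sqrt n/Z$ primes $p>n/Z$.*

*Then $\sum_p|U_p|^2\ll \kappa nN(\log 2n)^2/Z$.*

*Proof.* By assumption 1, the primes $p\le Z^3$ contribute at most $\kappa nN/Z$. Split the other primes into $O(\log 2n)$ ranges $(P,2P]$ with $Z^3\le P<n$.

Fix a range, and let $t$ be the least integer with $P^t\ge n$. Then $2\le t\ll\log 2n$. By assumption 2, any $t$ of the sets $U_p$ in this range have at most one common element. By Lemma 1 and assumption 1, those with $|U_p|>2N^{1-1/t}$ contribute at most $2tN\kappa n/Z^4$. It remains to treat the sets with $|U_p|\le 2N^{1-1/t}$.

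If $t\ge3$, then $n>P^{t-1}$ gives $n^{2/t}\ge P^{4/3}$. These sets therefore contribute at most
$$2P\cdot4N^{2-2/t}\le 8P\,\kappa nN\,n^{-2/t}\le 8\kappa nNP^{-1/3}\le 8\kappa nN/Z .$$

If $t=2$, then $|U_p|\le2\sqrt N$. The primes $p\le n/Z$ contribute at most $4Nn/Z$. By assumption 3, the primes $p>n/Z$ contribute at most $2\sqrt N\cdot N\sqrt n/Z\le2\kappa nN/Z$.

Summing over the ranges proves the lemma. ∎

## 3. Forcing prime divisors

### 3.1 Three basic facts

Two classes $a\bmod m$ and $a'\bmod m'$ meet exactly when $a\equiv a' \pmod{\gcd(m,m')}$.

First, $K(d)$ is finite. Put $M=\operatorname{lcm}(1,\dots,d)$. Replacing each $m_i$ by $\gcd(m_i,M)$ preserves all pairwise gcds, and hence disjointness. So $K(d)\le M$.

From now on $d$ is sufficiently large. Fix an extremal family $a_i\bmod m_i$, where $1\le i\le k=K(d)$, and put
$$\kappa=\kappa(d)=\max_{1\le e\le d}K(e)/e\ \ge1 .$$
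We do not yet know that $\kappa$ is bounded, so all estimates will be uniform in $\kappa$.

**(A)** *For $g\le d$ and any $a$, at most $\kappa d/g$ indices $i$ satisfy $g\mid m_i$ and $a_i\equiv a\pmod g$. In particular, $k\le\kappa d$.*

Indeed, for these indices the classes $(a_i-a)/g \bmod m_i/g$ are pairwise disjoint, and their moduli have pairwise gcds at most $\lfloor d/g\rfloor$.

**(B)** *If $i\ne j$, $g\mid\gcd(m_i,m_j)$ and $a_i\equiv a_j\pmod g$, then $gp\mid\gcd(m_i,m_j)$ for some prime $p$.*

Otherwise $g=\gcd(m_i,m_j)$, and the two classes meet.

**(C)** *An integer greater than $d$ divides $m_i$ for at most one index $i$.*

This is the bound on the pairwise gcds.

### 3.2 Parameters

Put
$$\lambda=\lfloor\log_2d\rfloor+1,\qquad B=L(d)^{1/1200}.$$
The *level* of a positive integer $r\le d$ is the least $T\in\{1,2,4,\dots\}$ with $T\ge\tau(r)$. For each level put
$$Z_T=T^3B .$$
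There are at most $\lambda+1$ levels, and $Z_T=d^{o(1)}$ uniformly in $T$. Also, $B$ exceeds any fixed power of $\lambda$ once $d$ is large.

Call a prime $p$ *large* if $d^{19/20}<p\le d$, and for such a prime put $S_p=\{i:p\mid m_i\}$. By (C), $|S_p\cap S_{p'}|\le1$ for distinct large primes. Call a large prime *thin* if $|S_p|\le2\sqrt k$, and *thick* otherwise. Lemma 1 gives
$$\sum_{p\text{ thick}}|S_p|\le4k.\tag{4}$$
Let $m_i^*$ be the largest divisor of $m_i$ with no thin prime factor.

### 3.3 The process

Each index $i$ carries a *core* $r_i\mid m_i^*$, initially equal to $1$. The index is *active* as long as $r_i\le d$. The level of an active index is the level of its core.

A pair $(g,p)$ is *open* for an active index $i$ if
$$g\mid r_i,\qquad gp\nmid r_i,\qquad gp\mid m_i^*,\qquad gp\le d .$$
In this case $v_p(g)=v_p(r_i)$, and therefore $r_ip\mid m_i^*$.

Let $U_T(g,a,p)$ be the set of active indices $i$ of level $T$ such that $a_i\equiv a\pmod g$ and $(g,p)$ is open for $i$. Repeat the following step for as long as possible.

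> Choose $T,g,a,p$ with $|U_T(g,a,p)|>\kappa d/(gZ_T^4)$, and multiply by $p$ the core of every index in this set.

We call this step a *move* $(g,a,p)$ of level $T$. Each index takes part in at most $\lambda$ moves, so the process stops. At the end,
$$|U_T(g,a,p)|\le\frac{\kappa d}{gZ_T^4}\qquad\text{for all }T,g,a,p.\tag{5}$$

The level of an index never decreases while it is active. Let $\mathcal M_T$ be the list, with multiplicity, of all moves of level at most $T$ that were made. Call two moves $(g,a,p)$ and $(g',a',p')$ *compatible* if the classes $a\bmod g$ and $a'\bmod g'$ meet. Any two moves involving a common index are compatible.

**Lemma 3.** *With $Z=Z_T$,*
$$\sum_{(g,a,p)\in\mathcal M_T}\frac1g\le Z^5,\qquad \sum_{\substack{(g,a,p),\,(g',a',p')\in\mathcal M_T\\ \text{compatible}}}\frac1{\operatorname{lcm}(g,g')}\le Z^9 .$$

*Proof.* Fix $e\le d$ and an integer $a$. Consider the moves $(g',a',p')\in\mathcal M_T$ with $e\mid g'$ and $a'\equiv a\pmod e$. Each involves more than $\kappa d/(g'Z^4)$ indices. All these indices satisfy $e\mid m_i$ and $a_i\equiv a\pmod e$. By (A) there are at most $\kappa d/e$ such indices, and each takes part in at most $\lambda$ moves. Hence
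$$\sum_{\substack{(g',a',p')\in\mathcal M_T\\ e\mid g',\ a'\equiv a\ (\mathrm{mod}\ e)}}\frac1{g'}\le\frac{\lambda Z^4}{e}.\tag{6}$$
Taking $e=1$ proves the first bound.

For the second, fix $(g,a,p)\in\mathcal M_T$ and sort the compatible moves by $e=\gcd(g,g')$. By (6), their contribution is at most $\tau(g)\lambda Z^4/g$. Here $\tau(g)\le T$, because $g$ divides a core of level at most $T$. Applying (6) once more with $e=1$, the total is at most $T\lambda^2Z^8\le Z^9$. ∎

**Lemma 4.** *Suppose that $r\le d$ has level $T$ and is the core of $i$ at some time. Let $g\mid r$ and $g\le X<r$. Then there are a move $(g',a',p')\in\mathcal M_T$ involving $i$ and a positive integer $b$ such that*
$$\operatorname{lcm}(g,g')\mid b,\qquad b\le X<bp',\qquad bp'\mid r .$$

*Proof.* Let $r'$ run through the successive cores of $i$, from $1$ to $r$. Then $\operatorname{lcm}(g,r')$ goes from $g$ to $r$. At each move it either stays fixed or is multiplied by the prime of that move. Take the move at which it first exceeds $X$, and let $b$ be its value just before that move. The modulus $g'$ of the move divides the core at that time, so it divides $b$. ∎

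Let $\mathcal R_T$ be the set of integers $r\le d$ of level $T$ that occur as a core at some time. These sets are sparse.

**Lemma 5.** *With $Z=Z_T$, for $d^{1/40}\le x\le d$ we have*
$$|\mathcal R_T\cap[1,x]|\le 2x/Z^{25}.$$

*Proof.* Suppose first that $T\ge B$, so that $Z\le T^4$. Every integer of level $T$ has $\tau(r)>T/2$. By (2), the number of such integers up to $x$ is at most
$$x(1+\log d)^{2^{101}}(2/T)^{101}\le x/T^{100}\le x/Z^{25}.$$

Now suppose that $T<B$. Put $y=B^{120}=L(d)^{1/10}$, so that $y\ge Z^{30}$.

If $r\in\mathcal R_T$ has a prime factor $p>y$, this factor was introduced by a move $(g,a,p)\in\mathcal M_T$, and $gp\mid r$. By Lemma 3 there are at most $xZ^5/y\le x/Z^{25}$ such $r\le x$.

The other $r$ are counted by $\Psi(x,y)$. Here $u\ge\frac14\sqrt{\log d/\log\log d}$, so (3) gives
$$\Psi(x,y)\le xL(d)^{-1/8+o(1)}\le x/y\le x/Z^{25}.\qquad∎$$

## 4. Few indices are exceptional

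From now on $r_i$ denotes the final core. Levels of indices, open pairs and the sets $U_T$ refer to the final state.

Let $\Phi$ be the set of indices $i$ such that $m_i$ has more than $d^{1/3}$ distinct large prime factors. Call $i$ *exceptional* if one of the following holds.

- **(E1)** $r_i>d$.
- **(E2)** $i$ is active, of level $T$, and there is $g\mid r_i$ with the following property. Writing $n=d/g$, we have $n>Z_T^3$, and $(g,p)$ is open for $i$ for more than $\sqrt n/Z_T$ primes $p\in(n/Z_T,n]$.
- **(E3)** $i$ is active, $i\in\Phi$, and $r_i>d^{1/20}$.

**Proposition 6.** *There are $O(\kappa d/B)$ exceptional indices.*

*Proof.* The main step in each case is to find divisors of $m_i$ that exceed $d$ and come from a short list. By (C), each such divisor determines $i$.

**Type (E1).** Let $(g,a,p)$ be the last move involving $i$, and let $r$ be the core just before it. Thus
$$g\mid r,\qquad gp\le d<rp,\qquad rp\mid m_i .$$
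Fix the level $T$ of this move and write $Z=Z_T$.

Suppose that $p\le Z^{10}$. The integer $rp$ determines $i$. By Lemma 5, it has at most $Z^{10}|\mathcal R_T|\le d/Z$ possible values.

Suppose that $p>Z^{10}$. Apply Lemma 4 with $X=d/p$. We obtain a move $(g',a',p')\in\mathcal M_T$ compatible with $(g,a,p)$, and a multiple $b$ of $\operatorname{lcm}(g,g')$, such that
$$b\le d/Z^{10},\qquad bp'p>d,\qquad bp'p\mid m_i .$$
So the two moves and $b$ determine $i$. By Lemma 3, the number of choices is at most
$$\sum_{\text{compatible pairs in }\mathcal M_T}\frac{d}{Z^{10}\operatorname{lcm}(g,g')}\le\frac dZ .$$

Since $\sum_T1/Z_T\ll1/B$, there are $O(d/B)$ indices of type (E1).

**Type (E2).** For each such index choose a witness $g$. Write $r=r_i$, $n=d/g$ and $Z=Z_T$, and let $\mathcal P_i$ be the set of primes in (E2). Every $p\in\mathcal P_i$ divides $m_i^*/r$.

If $n>Zd^{19/20}$, then all primes in $\mathcal P_i$ are large. They divide $m_i^*$, so they are thick, and there are more than $\sqrt n/Z>B$ of them. By (4), this happens for at most $4k/B\le4\kappa d/B$ indices.

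For the remaining indices we have $r\ge g\ge d^{1/20}/Z\ge d^{1/40}$. Fix $T$, and fix the power of two $\nu$ with $\nu/2<n\le\nu$. Then $\mathcal P_i\subseteq[1,\nu]$ and $|\mathcal P_i|\ge\max\big(2,\sqrt\nu/(2Z)\big)$. There are two cases.

*Case 1: $n\le Z^{20}d/r$.* For distinct $p,p'\in\mathcal P_i$, the integer $rpp'$ divides $m_i$, and
$$rpp'>g(n/Z)^2=dn/Z^2>d .$$
So for fixed $r$, a pair $\{p,p'\}$ belongs to at most one index. There are at most $\nu^2$ pairs, and each index has $\gg\nu/Z^2$ of them. Hence the number of these indices with core $r$ is $\ll\nu Z^2\ll Z^{22}d/r$. By Lemma 5 and partial summation,
$$\sum_{r\in\mathcal R_T,\ r\ge d^{1/40}}\frac1r\ll\frac{\lambda}{Z^{25}} .$$
Thus Case 1 contains $O(\lambda d/Z^3)$ indices.

*Case 2: $n>Z^{20}d/r$.* Then $\nu>Z^{20}$ and $r>Z^{20}g$. Lemma 4 with $X=Zg$ gives a divisor $s=bp'$ of $r$ with $s>Zg$. Here $(g',a',p')\in\mathcal M_T$, $g'\mid b$, and $b\le Zg\le2Zd/\nu$. By Lemma 3, $s$ has at most $2Z^6d/\nu$ possible values.

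For every $p\in\mathcal P_i$ we have $sp\mid m_i$ and $sp>Zg\cdot n/Z=d$. So the pair $(s,p)$ determines $i$. There are at most $2Z^6d$ such pairs, and each index has at least $\sqrt\nu/(2Z)$ of them. Thus Case 2 contains at most $4Z^7d/\sqrt\nu\le4d/Z^3$ indices.

Summing both cases over $T$ and over the $O(\lambda)$ values of $\nu$ gives $O(\lambda^2d/B^3)=O(d/B)$ indices.

**Type (E3).** Lemma 4 with $g=1$ and $X=d^{1/20}$ gives a divisor $s=bp'$ of $m_i$ with $b\le d^{1/20}<s$. By Lemma 3, applied at the highest level, $s$ has at most $d^{1/20+o(1)}$ possible values.

If $p\ne p'$ is a large prime factor of $m_i$, then $p\nmid s$. So $sp\mid m_i$, and $sp>d$. There are at most $d^{21/20+o(1)}$ pairs $(s,p)$, each belongs to at most one index, and each index has at least $d^{1/3}-1$ of them. So there are at most $d^{43/60+o(1)}=O(d/B)$ indices of type (E3). ∎

## 5. The second moment

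Let $I$ be the set of indices that are not exceptional. All of them are active.

For periodic real functions on $\mathbb Z$, let $\langle f,f'\rangle$ be the mean value of $ff'$, and let $\|f\|^2=\langle f,f\rangle$. For $g\mid m_i$ put $f_{i,g}=g\,\mathbf 1_{a_i+g\mathbb Z}$. This function has mean $1$, and
$$\langle f_{i,g},f_{j,g'}\rangle=\begin{cases}\gcd(g,g')&\text{if }a_i\equiv a_j\pmod{\gcd(g,g')},\\0&\text{otherwise.}\end{cases}\tag{7}$$
Write $f_i=f_{i,r_i}$. By Cauchy–Schwarz,
$$|I|^2\le E:=\Big\|\sum_{i\in I}f_i\Big\|^2=\sum_{i,j\in I}\langle f_i,f_j\rangle.\tag{8}$$

Split $E=E_1+E_2$. The sum $E_1$ contains the terms with $i=j$ and the terms for which $m_i$ and $m_j$ share a thin prime. The sum $E_2$ contains the rest.

**Lemma 7.** $E_1\le kd+O(\kappa kd/B)$.

*Proof.* Put $\Phi'=\Phi\cap I$. We have $\|f_i\|^2=r_i\le d$ for $i\in I$, and $r_i\le d^{1/20}\le d/2$ for $i\in\Phi'$. So the diagonal terms contribute at most $kd-|\Phi'|d/2$.

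Suppose that $i\ne j$ and that $m_i,m_j$ share a thin prime $p$. Since $p\nmid r_i$, the integer $p\gcd(r_i,r_j)$ divides both moduli. Hence
$$\langle f_i,f_j\rangle\le d/p<d^{1/20}.$$
There are at most $2k\cdot d^{1/3}\cdot2\sqrt k$ such ordered pairs with an index outside $\Phi'$. As $k\le\kappa d$, they contribute $O(\kappa kd^{53/60})$.

For pairs inside $\Phi'$, apply Lemma 1 with $t=2$ to the sets $S_p\cap\Phi'$ with $p$ thin. Those of size greater than $2\sqrt{|\Phi'|}$ have total size at most $4k$, and each has size at most $2\sqrt k$. They contribute at most $8k^{3/2}d^{1/20}$, which is again $O(\kappa kd^{53/60})$. By Mertens' estimate, the other sets contribute at most
$$4|\Phi'|\sum_{p\text{ large}}\frac dp=\Big(4\log\frac{20}{19}+o(1)\Big)|\Phi'|d\le\frac{|\Phi'|d}2 .$$
Adding these bounds proves the lemma, since $B=d^{o(1)}$. ∎

To bound $E_2$, define for each prime power $q=p^\alpha$ with $\alpha\ge1$
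$$W_q=\sum_{\substack{i\in I\\ q\mid r_i}}f_i,\qquad F_q=\sum_{i\in I}\ \sum_{\substack{g:\ (g,p)\text{ open for }i\\ v_p(g)=\alpha-1}}f_{i,g}.$$
Each $r_i$ with $i\in I$ is divisible by at most $\lambda$ prime powers, and the inner products (7) are nonnegative. Therefore
$$\sum_q\|W_q\|^2\le\lambda E.\tag{9}$$

**Lemma 8.** $\Gamma:=\sum_q\|F_q\|^2\ll\lambda^4\kappa kd/B$.

*Proof.* Let $F_{q,T}$ be the part of $F_q$ that comes from indices of level $T$. Consider a nonzero term $\langle f_{i,g},f_{j,g'}\rangle$ in the expansion of $\|F_{q,T}\|^2$, where $i=j$ is allowed. It equals $e=\gcd(g,g')$, and $a_i\equiv a_j\pmod e$.

Since $v_p(e)=v_p(g)=v_p(g')$, the pair $(e,p)$ is open for both $i$ and $j$. Given $i,j,e,p$, the prime power $q$ is determined, and there are at most $T^2$ choices of $(g,g')$. Hence
$$\sum_q\|F_{q,T}\|^2\le T^2\sum_{e\le d}\ \sum_{a\bmod e}e\sum_{p\le d/e}|U_T(e,a,p)\cap I|^2.\tag{10}$$

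Fix $e$ and $a$. We apply Lemma 2 with $n=d/e$, $Z=Z_T$, $U_p=U_T(e,a,p)\cap I$, and
$$J=J(e,a)=\{i\in I\text{ of level }T:\ e\mid r_i,\ a_i\equiv a\ (\mathrm{mod}\ e)\}.$$
Its hypotheses hold for the following reasons.

- Fact (A) gives $|J|\le\kappa n$.
- Assumption 1 follows from (5).
- If $i\neq j$ both lie in $U_p$ for every $p$ in a set $\mathcal P$, then $e\prod_{p\in\mathcal P}p$ divides $\gcd(m_i,m_j)\le d$. This gives assumption 2.
- Assumption 3 holds because $I$ contains no index of type (E2).

So the innermost sum in (10) is $O\big(\kappa(d/e)|J(e,a)|\lambda^2/Z_T\big)$. Each index of level $T$ lies in at most $T$ of the sets $J(e,a)$. Therefore
$$\sum_q\|F_{q,T}\|^2\ll\frac{T^3\lambda^2\kappa kd}{Z_T}=\frac{\lambda^2\kappa kd}{B}.$$
There are $O(\lambda)$ levels, so $\|F_q\|^2\ll\lambda\sum_T\|F_{q,T}\|^2$. Summing over $q$ and $T$ proves the lemma. ∎

**Lemma 9.** $E_2\le B^{-1/2}E+O(\lambda^5\kappa kd\,B^{-1/2})$.

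*Proof.* Take a nonzero term $\langle f_i,f_j\rangle$ of $E_2$. It equals $g=\gcd(r_i,r_j)$, and $a_i\equiv a_j\pmod g$. By (B), there is a prime $p$ with $gp\mid\gcd(m_i,m_j)$. In particular, $gp\le d$. The two moduli share no thin prime, so $gp$ divides both $m_i^*$ and $m_j^*$.

Put $q=p^{v_p(g)+1}$. It does not divide both cores, which leaves three possibilities.

- If $q$ divides neither core, then $(g,p)$ is open for both indices. The term $\langle f_{i,g},f_{j,g}\rangle=g$ occurs in $\langle F_q,F_q\rangle$.
- If $q\mid r_i$, then $(g,p)$ is open for $j$. The term $\langle f_i,f_{j,g}\rangle=g$ occurs in $\langle W_q,F_q\rangle$.
- If $q\mid r_j$, then $(g,p)$ is open for $i$. The term $\langle f_{i,g},f_j\rangle=g$ occurs in $\langle F_q,W_q\rangle$.

Different ordered pairs $(i,j)$ give different terms, and all terms in these expansions are nonnegative. By Cauchy–Schwarz and (9),
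$$E_2\le\Gamma+2\sum_q\langle F_q,W_q\rangle\le\Gamma+2\sqrt{\lambda\Gamma E}\le\Gamma+B^{1/2}\lambda\Gamma+B^{-1/2}E .$$
Now apply Lemma 8. ∎

## 6. Proof of the theorem

Lemmas 7 and 9 give
$$(1-B^{-1/2})E\le kd+O(\lambda^5\kappa kd\,B^{-1/2}).$$
By (8) and Proposition 6,
$$E\ge|I|^2\ge k^2-2k(k-|I|)\ge k^2-O(\kappa kd/B).$$
Combine these inequalities, divide by $k$, and use $k\le\kappa d$. For some absolute constant $C$ and all large $d$, we obtain
$$\frac{K(d)}d\le1+\varepsilon(d)\,\kappa(d),\qquad\text{where }\ \varepsilon(d)=C(\log d)^5L(d)^{-1/2400}.\tag{11}$$

We can now show that $\kappa$ is bounded. Choose $d_0$ such that (11) holds with $\varepsilon(d)\le\frac12$ for all $d\ge d_0$. The function $\kappa$ is finite and nondecreasing, so for $d\ge d_0$,
$$\kappa(d)\le\max\big(\kappa(d_0),\,1+\tfrac12\kappa(d)\big).$$
Hence $\kappa(d)\le\max(\kappa(d_0),2)$ for every $d$. Substituting this into (11) proves the upper bound in (1), with $c=1/2500$. The lower bound comes from the $d$ classes modulo $d$.

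Finally, take any $k$ pairwise disjoint classes and let $d=\max_{i<j}\gcd(m_i,m_j)$. We may assume that $d<k$. Since $k\le K(d)\ll d$, the integer $d$ is large when $k$ is large. The function $xL(x)^{-c}$ is eventually increasing, so (1) gives
$$k-d\le dL(d)^{-c}\le kL(k)^{-c}.$$
This proves the theorem. ∎
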